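\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in \advance\evensidemargin by -.6in
\newtheorem*{thm}{Theorem}
\newtheorem*{prop}{Proposition}
\newtheorem*{lem}{Lemma}
\newtheorem*{cor}{Corollary}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}
\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\g}{\lie g}
\newcommand{\bc}{\mathbf C}
\newcommand{\bz}{\mathbf Z}
\newcommand{\bq}{\mathbf Q}
\newcommand{\bu}{\mathbf U}
\newcommand{\ba}{\mathbf A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cH}{\mathcal H}
\newcommand{\fM}{\mathfrak M}
\newcommand{\fL}{\mathfrak L}
\newcommand{\fP}{\mathfrak P}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ep}{\varepsilon}
\newcommand{\IC}{\mathrm{IC}}
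\newcommand{\Fr}{\mathrm{Fr}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\gr}{gr}

\begin{document}
\title{Quiver varieties and a localization theorem for current algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a simply laced simple Lie algebra. We prove a derived equivalence between modules for the current algebra $\g\otimes\bc[t]$ and constructible sheaves on a direct limit of Nakajima quiver varieties. It matches projective modules with intersection cohomology complexes and global Weyl modules with standard sheaves. As an application, we identify all $\Ext$ groups from a global or local Weyl module to a local Weyl module with weight pieces of the cohomology of an explicit smooth variety.
\end{abstract}
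\maketitle

\section*{Introduction}

Let $\g$ be a simple Lie algebra and $\g[t]=\g\otimes\bc[t]$ its current algebra. The category $\cI$ of graded $\g[t]$--modules with finite--dimensional graded pieces contains simple modules $V(\lambda,r)$, their projective covers $P(\lambda,r)$, and the global and local Weyl modules $W(\lambda,r)$ and $W_\loc(\lambda,r)$ of \cite{CP}. These four families are tied together by a BGG reciprocity. It was conjectured in \cite{BCM}, proved for $\lie{sl}_{n+1}$ by Bennett, Berenstein, Chari, Khoroshkin and Loktev \cite{BBCKL}, and proved in general by Chari and Ion \cite{CI}. The resulting highest weight structure was studied in \cite{Kh}, \cite{Kl}.

For the category $\mathcal O$, reciprocity is the numerical shadow of a much stronger geometric statement. The endomorphism algebra of the projective objects in a regular block is the $\Ext$ algebra of the intersection cohomology complexes of Schubert varieties \cite{BGS}, and the homological algebra of Verma modules is a part of the topology of the flag variety. It is natural to ask which space plays this role for $\cI$. In this paper we answer the question when $\g$ is simply laced.

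Quiver varieties are the obvious candidates. Following Nakajima \cite{N2}, \cite{N3}, Varagnolo \cite{V} constructed an action of $\g[t]$ on their homology. Kodera and Naoi \cite{KN} identified the resulting graded modules with the local Weyl modules, whose multiplicities are therefore given by stalks of intersection cohomology. Results at the level of categories have required a group acting with finitely many orbits. In type $A$ one can pass by Schur--Weyl duality \cite{FKM} to the nilpotent cone, where the theorems of Kato \cite{Ka} and Rider \cite{R} apply. Fujita \cite{F} treated certain subcategories of modules for quantum loop algebras by means of representations of Dynkin quivers. To our knowledge, no such model has been given for $\cI$ in types $D$ and $E$.

The difficulty is that the strata of a quiver variety are not orbits, and have the wrong cohomology. The endomorphisms of $W(\lambda,0)$ form a polynomial ring, whereas the cohomology of the corresponding stratum is finite--dimensional and in general has an odd part. We remove this defect by letting the framing grow, in the spirit of \cite{BLM}. Taking the direct sum with one fixed representation embeds each quiver variety in a larger one, and we call the union the stable quiver variety. We show that its strata have exactly the required cohomology. This is a stability statement of the kind proposed by Atiyah and Jones \cite{AJ}, and we deduce it from the filtration of a level one module by global Weyl modules \cite{KL}. BGG reciprocity and a faithfulness argument then show that the $\Ext$ algebra of the intersection cohomology complexes is the endomorphism algebra of the projective modules. Finally, Deligne's weight argument \cite{D2} shows that there are no higher products.

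The outcome is Theorem \ref{main}. It is an equivalence of triangulated categories, under which projective, global Weyl and local Weyl modules all correspond to explicit sheaves. Although it concerns an infinite--dimensional space, it has exact consequences for finite--dimensional ones. Theorem \ref{ext} says that the groups $\Ext^i(W(\lambda,r),W_\loc(\mu,0))$, taken over all $i$ and $r$, are dual to the whole cohomology of the regular locus of one quiver variety. The $\Ext$ groups between two local Weyl modules are given in the same way by a principal bundle over this locus. Our method needs quiver varieties, and we prove nothing when $\g$ is not simply laced.

\section{Preliminaries}

\subsection{} Throughout, $\g$ is a complex simple Lie algebra of type $A$, $D$ or $E$, with Chevalley generators $x_i^\pm,h_i$, $i\in I$, and triangular decomposition $\lie n^-\oplus\lie h\oplus\lie n^+$. The symbols $\alpha_i$, $\omega_i$, $\rho$, $Q$, $Q^+$, $P$, $P^+$ have their usual meaning, $|\alpha_i|^2=2$, and $\lambda\le\mu$ means $\mu-\lambda\in Q^+$. Modules with weights in different cosets of $Q$ do not interact. So we fix one coset, and let $\Lambda$ be the set of its dominant elements and $\varpi$ the least of these. For $\gamma$ in the coset put
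$$\ep(\gamma)=\tfrac12\left(|\gamma|^2-|\varpi|^2\right)\in\bz_+.$$
On $\Lambda$ the function $\ep$ is strictly increasing and has finite fibres.

\subsection{} Let $\cI$ be the category of graded $\g[t]$--modules $M=\bigoplus_r M[r]$ with $\dim M[r]<\infty$ for all $r$ and $M[r]=0$ for $r\ll0$. The functor $\tau_r$ raises degrees by $r$, and
$$M_{>N}=\bigoplus_{r>N}M[r],\qquad \mathbb H(M)=\sum_r\dim M[r]\,q^r.$$
If $\dim M<\infty$, let $M^\vee$ be the dual space, with the action defined by the anti-involution $x_i^\pm\otimes t^r\mapsto x_i^\mp\otimes t^r$.

For $\lambda\in P^+$ let $V(\lambda)$ be the simple $\g$--module with highest weight vector $v_\lambda$, and let $V(\lambda,r)$ be this module placed in degree $r$. Its projective cover is $P(\lambda,r)=\bu(\g[t])\otimes_{\bu(\g)}V(\lambda,r)$, with generator $p_\lambda=1\otimes v_\lambda$. Imposing $\lie n^+[t]p_\lambda=0$ gives the global Weyl module $W(\lambda,r)$, the largest quotient with all weights $\le\lambda$. Imposing also $(\lie h\otimes t\bc[t])p_\lambda=0$ gives the local Weyl module $W_\loc(\lambda,r)$, which is finite--dimensional.

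\subsection{}\label{bgg} For $\lambda,\nu\in P^+$ set
$$m_\lambda(\nu,r)=[W_\loc(\nu,0):V(\lambda,r)],\qquad A_\nu=\bc[c_{i,j}: i\in I,\ 1\le j\le\nu(h_i)],\quad \deg c_{i,j}=j.$$
Part (i) below is a consequence of \cite{CL}, \cite{FL}, and part (ii) is BGG reciprocity. Both can be found in \cite{CI}.

\begin{thm}\leavevmode
\begin{enumerate}
\item The graded algebra $A_\nu$ acts freely on $W(\nu,0)$ by endomorphisms, and the quotient by its augmentation ideal is $W_\loc(\nu,0)$.
\item The module $P(\lambda,0)$ has a separated decreasing filtration by global Weyl modules, in which $W(\nu,r)$ occurs $m_\lambda(\nu,r)$ times.
\end{enumerate}
\end{thm}
\noindent In particular, for given $\lambda$ and $r$ there are only finitely many $\nu$ with $m_\lambda(\nu,r)\ne0$.

\subsection{}\label{trunc} Call $\Gamma\subset\Lambda$ \emph{saturated} if it is finite and contains every dominant weight lying below one of its elements. Let $\cI^\Gamma$ consist of the objects of $\cI$ whose $\g$--constituents have highest weights in $\Gamma$. For $\lambda\in\Gamma$, let $P^\Gamma(\lambda,r)$ be the largest quotient of $P(\lambda,r)$ in $\cI^\Gamma$. The next lemma is standard (see \cite{BBCKL}, \cite{Kl}).

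\begin{lem} Let $\Gamma$ be saturated and $\lambda\in\Gamma$.
\begin{enumerate}
\item $P^\Gamma(\lambda,0)$ has a finite filtration by the $W(\nu,r)$, $\nu\in\Gamma$, with multiplicities $m_\lambda(\nu,r)$.
\item $\Ext$ groups in $\cI^\Gamma$ agree with those in $\cI$.
\item $W(\lambda,0)$ and $W_\loc(\lambda,0)$ have finite resolutions by finite sums of modules $P^\Gamma(\nu,r)$.
\end{enumerate}
\end{lem}
\begin{proof}
The kernel of $P(\nu,0)\to W(\nu,0)$ is filtered by modules $W(\nu',s)$ with $\nu'>\nu$. Only the finitely many sections with $s\le r$ contribute to $\Ext(-,V(\mu,r))$, so induction on $i$ gives
\begin{equation}\label{van}
\Ext^i_\cI(W(\nu,0),V(\mu,r))=0\quad\text{unless }\mu\ge\nu.
\end{equation}
Thus, if $K$ is filtered by modules $W(\nu,s)$ with $\nu\notin\Gamma$, its minimal projective resolution involves no $P(\mu,r)$ with $\mu\in\Gamma$. Hence $\Ext^\bullet_\cI(K,M)=0$ for all $M$ in $\cI^\Gamma$. We can therefore move the finitely many sections of $P(\lambda,0)$ with $\nu\in\Gamma$ to the top. The quotient which they form is $P^\Gamma(\lambda,0)$, and it has no higher $\Ext$ in $\cI$ to objects of $\cI^\Gamma$. This proves (i) and (ii). Part (iii) follows from (i) by descending induction on $\lambda$, together with the Koszul resolution given by Theorem \ref{bgg}(i).
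\end{proof}

\subsection{}\label{level} Let $L$ be the integrable highest weight module of level one for the affine Lie algebra whose lowest energy space is $V(\varpi)$. Grade it by energy, starting from zero, and let $\g[t]$ act by the modes which do not lower the energy. Then $L$ is an object of $\cI$.

\begin{thm}\leavevmode
\begin{enumerate}
\item $L$ has a filtration whose sections are the modules $W(\nu,\ep(\nu))$, $\nu\in\Lambda$, each occurring once.
\item Fix $N$. If $w\in\Lambda$ is sufficiently large for the order $\le$, then the part of $W_\loc(w,-\ep(w))$ in degrees $\ge -N$ is isomorphic to $(L/L_{>N})^\vee$.
\end{enumerate}
\end{thm}
\noindent The filtration in (i) is \cite[Theorem A]{KL}, and its multiplicities are given by the character identity of \cite{CF}; see \cite[Section 4]{KL}. Part (ii) restates the theorem of \cite{CL}, \cite{FL} that $W_\loc(w,0)$ is a level one Demazure module, since these Demazure modules increase with $w$ and exhaust the integrable module.

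\subsection{}\label{quiver} We now recall Nakajima's varieties. Let $w\in P^+$ and $\gamma\in w-Q^+$. Take $I$--graded vector spaces $D$ and $U$ with $\dim D_i=w(h_i)$ and $\sum_i(\dim U_i)\alpha_i=w-\gamma$. A \emph{framed representation} of weight $\gamma$ consists of maps $B_{ji}:U_i\to U_j$ for adjacent vertices $i\sim j$ and graded maps $a:D\to U$, $b:U\to D$, such that each sequence
\begin{equation}\label{cx}
U_i\xrightarrow{\ \mathrm{out}_i\ }D_i\oplus\bigoplus_{j\sim i}U_j\xrightarrow{\ \mathrm{in}_i\ }U_i
\end{equation}
is a complex. Here $\mathrm{out}_i=(b,B_{ji})$ and $\mathrm{in}_i=(a,\pm B_{ij})$, with signs given by an orientation of the Dynkin diagram. The representation is \emph{stable} if $\ker b$ contains no nonzero $B$--invariant graded subspace. It is \emph{regular} if, in addition, no proper $B$--invariant graded subspace contains the image of $a$.

Let $\fM(\gamma,w)$ be the moduli space of stable representations; the $U_i$ define tautological bundles on it. Let $\fM_0(w)$ be the union over $\gamma$ of the affine quotients by $GL(U)$. There is a projective morphism $\pi:\fM(\gamma,w)\to\fM_0(w)$, and we put $\fL(\gamma,w)=\pi^{-1}(0)$. Let $O_\nu(w)$ be the moduli space of regular representations of weight $\nu$. On $O_\nu(w)$ the map $\mathrm{out}_i$ is injective and $\mathrm{in}_i$ is surjective, so the middle cohomology of \eqref{cx} is a vector bundle $H_i$ of rank $\nu(h_i)$. We denote by
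$$p:\widetilde O_\nu(w)\longrightarrow O_\nu(w)$$
the bundle of bases of all the $H_i$. It is a principal bundle for $\prod_iGL_{\nu(h_i)}$.

\subsection{}\label{facts} Parts (i) and (ii) of the following are in \cite{N1}, \cite{N2}; see also the summary in \cite[Section 4]{KN}. Part (iii) is contained in the transversal slice theorem \cite[Section 3.3]{N3}, and (iv) is the main theorem of \cite{MN}.

\begin{prop}\leavevmode
\begin{enumerate}
\item $\fM(\gamma,w)$ is nonempty if and only if $\gamma$ is a weight of $V(w)$. It is then smooth and connected of dimension $|w|^2-|\gamma|^2$, and homotopy equivalent to the Lagrangian subvariety $\fL(\gamma,w)$.
\item $\fM_0(w)$ is the disjoint union of the nonempty strata $O_\nu(w)$, where $\nu\in P^+$ and $\nu\le w$. An action of $\bc^\times$ preserves the strata and contracts $\fM_0(w)$ to $0$. The map $\pi$ sends $\fM(\nu,w)$ onto $\overline{O_\nu(w)}=\bigcup_{\nu'\ge\nu}O_{\nu'}(w)$, and is an isomorphism over $O_\nu(w)$.
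\item Over $O_\nu(w)$, the map $\pi:\fM(\gamma,w)\to\fM_0(w)$ is topologically locally trivial. Its fibres are isomorphic to $\fL(\gamma,\nu)$, compatibly with the Chern classes of the tautological bundles.
\item These Chern classes generate the ring $H^\bullet(\fM(\gamma,w))$.
\end{enumerate}
\end{prop}

\subsection{}\label{action} All these varieties are defined over $\bq$. We regard them over $\overline\bq$ and use sheaves with coefficients in $\overline\bq_\ell$, which we identify with $\bc$. The comparison with the complex topology is used without comment. Write $\langle m\rangle=[2m](m)$ and $\Hom^j(K,K')=\Hom(K,K'[j])$; the Tate twists matter only for the Galois action. For $w\in\Lambda$ set
$$\cF_w=\bigoplus_\gamma\pi_*\bc_{\fM(\gamma,w)}\langle-\ep(\gamma)\rangle.$$

The Hecke correspondence $\fP_i(\gamma,w)\subset\fM(\gamma+\alpha_i,w)\times\fM(\gamma,w)$ parametrizes pairs $U'\subset U$ of stable representations. It is smooth, of half the dimension of the product. Pulling back to it, multiplying by $c_1(U/U')^r$ and applying the Gysin map, in either direction, defines morphisms $\cF_w\to\cF_w\langle r\rangle$.

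\begin{thm}\leavevmode
\begin{enumerate}
\item With suitable signs, these morphisms are the images of $x_i^\pm\otimes t^r$ under an algebra homomorphism $\Psi_w:\bu(\g[t])\to\Hom^\bullet(\cF_w,\cF_w)$. The signs depend on $\gamma$ and $w$ only through the parities of the $\dim U_j$ and $\dim D_j$. The summand of $\cF_w$ indexed by $\gamma$ has $\lie h$--weight $\gamma$.
\item The resulting module $H^\bullet(i_0^!\cF_w)=\bigoplus_\gamma H_\bullet(\fL(\gamma,w))$ is isomorphic to $W_\loc(w,0)$. The space $W_\loc(w,0)[r]_\gamma$ corresponds to homology in degree $|w|^2-|\gamma|^2-2r$.
\end{enumerate}
\end{thm}
\noindent Here $i_0$ is the inclusion of $0$. Part (i) is the theorem of \cite{V} with the equivariance forgotten, and (ii) is \cite[Theorem 1.2]{KN}. We have translated both from convolution to sheaves by \cite[Section 8.6]{CG}.

\section{The main result}

\subsection{}\label{stable} Put $\zeta=4\rho\in 2Q$ and fix a regular representation $(U^\circ,B^\circ,a^\circ,b^\circ)$ of weight $0$ with framing $\zeta$. It is defined over some number field $F$. All its dimensions are even, and its complexes \eqref{cx} are exact. Direct sum with it preserves stability, regularity and weight. So it defines morphisms
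$$s:\fM(\gamma,w)\to\fM(\gamma,w+\zeta),\qquad s:\fM_0(w)\to\fM_0(w+\zeta),$$
which commute with $\pi$, send $O_\nu(w)$ to $O_\nu(w+\zeta)$, and satisfy $s^*H_i=H_i$. The second is a closed embedding, since the invariant functions are generated by traces of cycles and entries of the maps $bB\cdots Ba$ \cite{L}.

Choose any $w_0\in\Lambda$ and set $w_k=w_0+k\zeta$. Every element of $\Lambda$ is below $w_k$ for $k\gg0$. The \emph{stable quiver variety} is the ind-variety
$$\fM_\infty=\bigcup_{k\ge0}\fM_0(w_k)=\bigsqcup_{\nu\in\Lambda}O_\nu,\qquad O_\nu=\bigcup_{k\ge0} O_\nu(w_k).$$
For saturated $\Gamma$, the union $\fM_\Gamma$ of the strata $O_\nu$ with $\nu\in\Gamma$ is open.

\subsection{}\label{sheaves} A \emph{complex on $\fM_\Gamma$} is an object of the homotopy limit, along the functors $s^*$, of the dg categories of constructible complexes on the varieties $\fM_\Gamma\cap\fM_0(w_k)$. Thus it is a sequence $(K_k)$ with isomorphisms $s^*K_{k+1}\cong K_k$. Since the spaces on the right below are finite--dimensional,
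\begin{equation}\label{lim}
\Hom^j(K,K')=\varprojlim_k\Hom^j(K_k,K'_k).
\end{equation}
Let $i_\lambda$ be the inclusion of $O_\lambda$, and define
$$\Delta_\lambda=i_{\lambda!}\bc\langle-\ep(\lambda)\rangle,\qquad \overline\Delta_\lambda=i_{\lambda!}\,p_!p^!\bc\langle-\ep(\lambda)\rangle.$$
By base change these are complexes on $\fM_\Gamma$. Let $\cD(\fM_\Gamma)$ be the triangulated category generated by the $\Delta_\lambda$, $\lambda\in\Gamma$. It contains every bounded complex whose cohomology sheaves are constant on the strata, and in particular the $\overline\Delta_\lambda$. Let $\IC_\lambda$ be the intersection cohomology complex of $\overline{O_\lambda(w_k)}$, normalized so that its restriction to $O_\lambda(w_k)$ is $\bc\langle-\ep(\lambda)\rangle$. There are natural morphisms $\overline\Delta_\lambda\to\Delta_\lambda\to\IC_\lambda$.

\subsection{} On the algebraic side, set
$$\ba_\Gamma=\End_{\g[t]}\Big(\bigoplus_{\lambda\in\Gamma}P^\Gamma(\lambda,0)\Big)^{\mathrm{op}},$$
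where endomorphisms of all degrees are allowed. The functor $M\mapsto\bigoplus_\lambda\Hom_\g(V(\lambda),M)$ identifies $\cI^\Gamma$ with the category of graded $\ba_\Gamma$--modules which are bounded below and have finite--dimensional pieces. We regard $\ba_\Gamma$ and these modules as dg objects with zero differential, \emph{placing the piece of degree $r$ in cohomological degree $2r$}. Let $\Perf(\ba_\Gamma)$ be the triangulated subcategory of the derived category of dg modules generated by the $P^\Gamma(\lambda,0)$.

\subsection{}\label{main} We can now state our localization theorem.

\begin{thm} For every saturated $\Gamma$ there is an equivalence of triangulated categories
$$\Phi:\cD(\fM_\Gamma)^{\mathrm{op}}\longrightarrow\Perf(\ba_\Gamma)$$
such that, for all $\lambda\in\Gamma$,
$$\Phi(\IC_\lambda)\cong P^\Gamma(\lambda,0),\qquad\Phi(\Delta_\lambda)\cong W(\lambda,0),\qquad\Phi(\overline\Delta_\lambda)\cong W_\loc(\lambda,0).$$
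If $K,K'$ are any two of these complexes and $M,M'$ are the corresponding modules, then
$$\Hom^j(K',K)\cong\bigoplus_{i+2r=j}\Ext^i_\cI(\tau_rM,M').$$
\end{thm}

\subsection{}\label{red1} We reduce the theorem to two propositions. The first contains all the geometry, and is proved in Sections 3 and 5.

\begin{prop}\leavevmode
\begin{enumerate}
\item The $\IC_\lambda$, $\lambda\in\Gamma$, define objects of $\cD(\fM_\Gamma)$ and generate it. The $\cF_{w_k}$ define an object $\cF$ on which $\g[t]$ acts through the $\Psi_{w_k}$, and $\cF\cong\bigoplus_{\lambda\in\Gamma}V(\lambda)\otimes\IC_\lambda$ compatibly with the action of $\g$.
\item Let $(K,M)$ be one of the pairs
$$(\IC_\lambda,P^\Gamma(\lambda,0)),\qquad(\Delta_\lambda,W(\lambda,0)),\qquad(\overline\Delta_\lambda,W_\loc(\lambda,0)).$$
Then $\Hom^j(K,\cF)=0$ for odd $j$, and $\bigoplus_r\Hom^{2r}(K,\cF)\cong M$ as graded $\g[t]$--modules. The generator of $M$ corresponds to the natural morphism $K\to v_\lambda\otimes\IC_\lambda\subset\cF$.
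\end{enumerate}
\end{prop}

\subsection{}\label{red2} The second is a form of the principle that purity implies formality, which goes back to \cite[Section 5.3]{D2}. We need a version with modules, and give the short proof in Section 4.

\begin{prop} Let $E$ be a dg algebra and $N_1,\dots,N_m$ dg modules, all with cohomology in even degrees. Let $f$ be an $A_\infty$ self-equivalence of the system $(E,N_1,\dots,N_m)$ which acts on each $H^{2r}$ by $\xi^r$, where $\xi\in\bc^\times$ is not a root of unity. Then the system is quasi-isomorphic to its cohomology, in such a way that $f$ corresponds up to homotopy to $H(f)$.
\end{prop}

\subsection{}\label{deduce} Let us deduce Theorem \ref{main}. Put
$$\cJ=\bigoplus_{\lambda\in\Gamma}\IC_\lambda,\qquad E=\RHom(\cJ,\cJ),\qquad \Phi(K)=\RHom(K,\cJ).$$
Since the $\IC_\lambda$ generate $\cD(\fM_\Gamma)$, the functor $\Phi$ is an anti-equivalence onto the triangulated category of dg $E$--modules generated by the $\Phi(\IC_\lambda)$. By Proposition \ref{red1}, the functor $\Hom^\bullet(-,\cF)$ induces bijections
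$$\Hom^\bullet(\IC_\lambda,\IC_\mu)=\Hom_\g\big(V(\mu),\Hom^\bullet(\IC_\lambda,\cF)\big)=\Hom_{\g[t]}\big(P^\Gamma(\mu,0),P^\Gamma(\lambda,0)\big).$$
So $H^\bullet(E)=\ba_\Gamma$ as graded algebras, and $H^\bullet(\Phi(K))=M$ for each pair $(K,M)$ of the proposition.

Let $\Fr\in\mathrm{Gal}(\overline\bq/F)$ be a geometric Frobenius element at a prime not dividing $\ell$, and let $\xi$ be the order of the residue field. The varieties, the maps $s$, the complexes $K$ and $\cF$, and the natural morphisms $K\to\cF$ are defined over $F$. Hence $\Fr$ gives a self-equivalence of the system formed by $E$ and the $\Phi(K)$, and fixes the generator of each $M$. The morphisms $\Psi(x_i^\pm\otimes t^r):\cF\to\cF\langle r\rangle$ are also defined over $F$, so $\Fr$ multiplies their classes in $\Hom^{2r}(\cF,\cF)$ by $\xi^r$. Since each $M$ is cyclic, $\Fr$ acts on $H^{2r}(E)$ and on $H^{2r}(\Phi(K))$ by $\xi^r$.

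Proposition \ref{red2} now identifies $E$ with $\ba_\Gamma$ and $\Phi(K)$ with $M$. The last formula of the theorem is obtained by computing morphisms of dg modules with the finite resolutions of Lemma \ref{trunc}(iii), and then applying Lemma \ref{trunc}(ii). \qed

\subsection{}\label{ext} At the end of the paper we derive the following statement, in which no limit appears. The symbol $\gr^W$ refers to Deligne's weight filtration.

\begin{thm} Let $\lambda\le\mu$ be dominant weights and $d=|\mu|^2-|\lambda|^2$. For all $i\ge0$ and $m\in\bz$,
\begin{align*}
\Ext^i_\cI\big(W(\lambda,\tfrac d2-m),\,W_\loc(\mu,0)\big)^*&\cong\gr^W_{2m}H^{2m-i}\big(O_\lambda(\mu)\big),\\
\Ext^i_\cI\big(W_\loc(\lambda,\tfrac d2-m),\,W_\loc(\mu,0)\big)^*&\cong\gr^W_{2m}H^{2m-i}\big(\widetilde O_\lambda(\mu)\big).
\end{align*}
These pieces exhaust the cohomology of the two varieties; in particular no odd weights occur. If $\lambda\not\le\mu$, then all $\Ext$ groups from $W(\lambda,r)$ or $W_\loc(\lambda,r)$ to $W_\loc(\mu,0)$ vanish.
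\end{thm}

\section{The stable quiver variety}

\subsection{}\label{stalk} We first record the local structure of $\cF_w$, which is known from \cite{N3}, \cite{KN}.

\begin{lem} Let $\nu\le w$ be in $\Lambda$. The cohomology sheaves of $i_\nu^*\cF_w$ and $i_\nu^!\cF_w$ are constant and vanish in odd degrees. As $\g$--modules, the stalks of
$$\cH^{2\ep(\nu)-2r}(i_\nu^*\cF_w)\quad\text{and}\quad\cH^{2\ep(\nu)+2r}(i_\nu^!\cF_w)$$
are both isomorphic to $W_\loc(\nu,0)[r]$. Moreover $\cF_w\cong\bigoplus_{\lambda\le w}V(\lambda)\otimes\IC_\lambda$, and $\cH^{2\ep(\nu)-2r}(i_\nu^*\IC_\lambda)$ has rank $m_\lambda(\nu,r)$.
\end{lem}
\begin{proof}
By Proposition \ref{facts}(iii), the sheaves $R^j\pi_*\bc$ are locally constant on $O_\nu(w)$, with stalks $H^j(\fL(\gamma,\nu))$. By parts (i) and (iv) of that proposition they are generated by global sections, so they are constant. Theorem \ref{action}(ii), applied to $\nu$, gives the graded $\lie h$--character of the stalk of $\cF_w$, and this determines it as a graded $\g$--module. The statements about $i_\nu^!$ follow because $\cF_w[2\ep(w)]$ is Verdier self-dual and $\dim O_\nu(w)=2\ep(w)-2\ep(\nu)$.

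These degrees show that $\cF_w[2\ep(w)]$ is perverse. By the decomposition theorem and the constancy just proved, $\cF_w$ is a sum of complexes $\IC_\lambda$. The multiplicity space of $\IC_\lambda$ is the stalk of $\cH^{2\ep(\lambda)}(i_\lambda^*\cF_w)$, which is $W_\loc(\lambda,0)[0]=V(\lambda)$. Taking isotypic components gives the last assertion.
\end{proof}

\subsection{}\label{compat} \begin{lem} There is a natural isomorphism $s^*\cF_{w+\zeta}\cong\cF_w$, and it carries $\Psi_{w+\zeta}$ to $\Psi_w$.\end{lem}
\begin{proof}
Since $U^\circ$ is stable, $U$ is the largest invariant subspace of $U\oplus U^\circ$ killed by $b^\circ$. Hence $s$ is injective on $\fM(\gamma,w)$. For $x\in O_\nu(w)$ it therefore gives an injective morphism $\pi^{-1}(x)\to\pi^{-1}(s(x))$. Both fibres are isomorphic to $\fL(\gamma,\nu)$, so this morphism is bijective by the Ax--Grothendieck theorem. Thus
$$\fM(\gamma,w)\longrightarrow\fM(\gamma,w+\zeta)\times_{\fM_0(w+\zeta)}\fM_0(w)$$
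is a proper bijection, and proper base change gives the isomorphism.

As a scheme over $\fM(\gamma,w)$, the Hecke correspondence parametrizes hyperplanes in $U_i$ containing the image of $\mathrm{in}_i$. As a scheme over $\fM(\gamma+\alpha_i,w)$, it parametrizes lines in the cokernel of $\mathrm{out}_i$ which are killed by $\mathrm{in}_i$. Neither description changes when an exact complex of vector spaces is added to \eqref{cx}. So, for each of the two projections, $\fP_i(\gamma,w)$ is the scheme-theoretic pullback of $\fP_i(\gamma,w+\zeta)$ along $s$. The varieties involved are smooth, and their dimensions all increase by $|w+\zeta|^2-|w|^2$ on passing from $w$ to $w+\zeta$. Hence the two squares are transverse, and $s^*$ commutes with the Gysin maps. It also commutes with pullback and preserves $U/U'$. The signs agree because the dimensions of the added representation are even. Since the $x_i^\pm\otimes t^r$ generate $\g[t]$, the lemma follows.
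\end{proof}

Taking isotypic components, we get $s^*\IC_\lambda\cong\IC_\lambda$. By Lemma \ref{stalk}, the cone of $\Delta_\lambda\to\IC_\lambda$ on $\fM_\Gamma$ is an iterated extension of shifts of the $\Delta_\nu$ with $\nu>\lambda$. Also $\IC_\lambda$ vanishes on $\fM_\Gamma$ if $\lambda\notin\Gamma$. This proves Proposition \ref{red1}(i).

\subsection{}\label{aj} We now compute the cohomology of the strata of $\fM_\infty$. Define a ring homomorphism $\kappa:A_\nu\to H^\bullet(O_\nu(w_k))$ by $c_{i,j}\mapsto c_j(H_i)$. For a graded space $M$ we agree that $M[j/2]=0$ if $j$ is odd.

\begin{prop} Fix $\nu\in\Lambda$ and $j\ge0$. For $k\gg0$ the map $\kappa:A_\nu[j/2]\to H^j(O_\nu(w_k))$ is an isomorphism.
\end{prop}
\begin{proof}
Write $Y=\fM(\nu,w_k)$, regard $O=O_\nu(w_k)$ as an open subset of $Y$, and let $Z=Y\setminus O$. Put
$$a(j)=\dim A_\nu[j/2],\qquad b(j)=\sum_{\nu'>\nu}\dim W\big(\nu',\ep(\nu')-\ep(\nu)\big)[j/2]_\nu .$$
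The sum is finite. We make three observations.

(a) \emph{The image of $H^\bullet(Y)\to H^\bullet(O)$ is $\kappa(A_\nu)$.} By Proposition \ref{facts}(iv) this image is generated by the components of the Chern characters of the $U_i$. On $O$ we have
$$\mathrm{ch}\,H_i=\dim D_i-2\,\mathrm{ch}\,U_i+\sum_{l\sim i}\mathrm{ch}\,U_l,$$
and the Cartan matrix is invertible.

(b) \emph{For $k\gg0$ we have $\dim H^j(Y)=a(j)+b(j)$.} By Theorems \ref{action}(ii) and \ref{level}(ii),
$$\dim H^j(Y)=\dim W_\loc(w_k,-\ep(w_k))[-\ep(\nu)-j/2]_\nu=\dim L[\ep(\nu)+j/2]_\nu.$$
Now apply Theorem \ref{level}(i), noting that $W(\nu,0)_\nu\cong A_\nu$.

(c) \emph{Suppose that for every $\nu'$ and every $l\le j-2$ the map $\kappa$ is onto $H^l(O_{\nu'}(w_k))$ for $k\gg0$. Then $\dim H^j_Z(Y)\le b(j)$ for $k\gg0$.} Filter $Z$ by the preimages of the strata, and apply Lemma \ref{stalk} to the summand of $\cF_{w_k}$ of weight $\nu$. We find that $H^\bullet_Z(Y)$ is built by long exact sequences from the spaces
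$$H^l(O_{\nu'}(w_k))\otimes W_\loc(\nu',0)[r]_\nu\quad\text{in degree}\quad l+2r+2\ep(\nu')-2\ep(\nu),\qquad\nu'>\nu.$$
In degree $j$ the weights $\nu'$ lie in a finite set independent of $k$, and $l\le j-2$. The bound follows since $W(\nu',0)\cong A_{\nu'}\otimes W_\loc(\nu',0)$ as graded $\lie h$--modules.

We prove surjectivity by induction on $j$, for all $\nu$ at once. By the inductive hypothesis, (c) applies in degree $j+1$. If $j$ is even, this gives $H_Z^{j+1}(Y)=0$. Then $H^j(Y)\to H^j(O)$ is onto, and so is $\kappa$ by (a). If $j$ is odd, then $H^j(Y)=0$ and we have an exact sequence
$$0\to H^j(O)\to H_Z^{j+1}(Y)\to H^{j+1}(Y)\to\kappa\big(A_\nu[\tfrac{j+1}2]\big)\to0 .$$
The last three terms have dimensions at most $b(j+1)$, exactly $a(j+1)+b(j+1)$, and at most $a(j+1)$. This forces $H^j(O)=0$, which completes the induction. It also forces $\kappa$ to be injective in degree $j+1$. Injectivity in degree $0$ is clear.
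\end{proof}

\begin{cor} Fix $\nu\in\Lambda$ and $j>0$. For $k\gg0$ we have $H^j(\widetilde O_\nu(w_k))=0$.\end{cor}
\begin{proof}
In the Serre spectral sequence of $p$, the primitive generators of the cohomology of $\prod_iGL_{\nu(h_i)}$ transgress to the Chern classes of the $H_i$. By the proposition, in any fixed range of degrees it agrees for $k\gg0$ with the spectral sequence of the universal bundle.
\end{proof}

\section{An algebraic interlude}

\subsection{}\label{subq} The next proposition will show that no part of the current algebra is lost in the limit.

\begin{prop} Let $M$ be a finite--dimensional object of $\cI$ with weights in $\varpi+Q$. For $k\gg0$, the ungraded module $M$ is a subquotient of a finite direct sum of copies of $W_\loc(w_k,0)$.
\end{prop}
\begin{proof}
By Theorem \ref{level}(ii) and duality, it suffices to show that $M^\vee$ is a subquotient of a finite sum of copies of $L/L_{>N}$ for some $N$.

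Let $G$ be the simply connected group with Lie algebra $\g$. For large $l$, the module $M^\vee$ integrates to a rational representation of $G_l=G(\bc[t]/t^l)$, and so embeds in a finite sum of copies of $\bc[G_l]$. The group $G_l$ acts faithfully and with determinant one on $\bigoplus_iV(\omega_i)\otimes\bc[t]/t^l$. Hence the matrix entries of this representation generate $\bc[G_l]$. It follows that $M^\vee$ is a subquotient of a finite sum of finite--dimensional graded quotients of modules
$$T=V(\omega_{i_1})[t]\otimes\cdots\otimes V(\omega_{i_m})[t]=\big(V(\omega_{i_1})\otimes\cdots\otimes V(\omega_{i_m})\big)[z_1,\dots,z_m].$$
Using the action of the centre of $G$, we may discard those $T$ for which $\nu=\omega_{i_1}+\dots+\omega_{i_m}$ is not in $\Lambda$.

Let $v\in T$ be the tensor product of the highest weight vectors, and let $T'$ be the $\g[t]$--submodule generated by $\bc[z_1,\dots,z_m]v$. It is a graded quotient of a direct sum of modules $W(\nu,r)$, and it is stable under $\bc[z_1,\dots,z_m]$. A tensor product of simple evaluation modules at distinct points is simple. So the finitely generated $\bc[z_1,\dots,z_m]$--module $T/T'$ is supported where two coordinates coincide, and is killed by a power $\delta$ of $\prod_{a<b}(z_a-z_b)$. Thus, up to a shift, $T\cong\delta T\subset T'$.

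By Theorem \ref{level}(i), a shift of $W(\nu,0)$ is a subquotient of $L$. Therefore each finite--dimensional graded quotient of $T$ is a graded subquotient of a finite sum of shifts of $L$. For reasons of degree we can replace $L$ here by $L/L_{>N}$ with $N$ large.
\end{proof}

\subsection{} We prove Proposition \ref{red2}. Replace the system by a minimal $A_\infty$--model on its cohomology \cite{Ke}. It has operations $m_j$ of degree $2-j$ for $j\ge2$. The equivalence $f$ becomes an $A_\infty$--automorphism with components $f_j$ of degree $1-j$, where $f_1$ is multiplication by $\xi^r$ in degree $2r$. By parity, $f_j=0$ for even $j$ and $m_j=0$ for odd $j$.

Suppose that $j\ge3$ is odd and $f_2=\dots=f_{j-1}=0$. Transport the whole structure along the formal change of variables with components $g_1=\mathrm{id}$ and $g_j$, where $g_j$ is a map of degree $1-j$ to be chosen. This leaves $f_1,\dots,f_{j-1}$ unchanged and replaces $f_j$ by
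$$f_j+g_jf_1^{\otimes j}-f_1g_j=f_j+\big(\xi^{(j-1)/2}-1\big)f_1g_j .$$
We choose $g_j$ so that this is zero. The change does not affect arities below $j$, so the process converges, and in the limit $f=f_1$. Then $f_1m_j=m_jf_1^{\otimes j}=\xi^{(j-2)/2}f_1m_j$, whence $m_j=0$ for $j\ne2$. \qed

\section{Proof of Proposition \ref{red1}}

Only part (ii) remains. Fix $\lambda\in\Gamma$ and $N\ge0$. We work on $\fM_0(w)$, where $w=w_k$ and $k$ is large in terms of $\lambda$, $\Gamma$ and $N$. By Lemma \ref{stalk} there is a homomorphism of graded $\g[t]$--modules
$$\theta:P(\lambda,0)\longrightarrow\bigoplus_r\Hom^{2r}(\IC_\lambda,\cF_w)$$
which sends $p_\lambda$ to the inclusion of $v_\lambda\otimes\IC_\lambda$. By Lemma \ref{compat} these maps are compatible as $k$ varies. In view of \eqref{lim}, it is enough to show for each pair $(K,M)$ that $\Hom^j(K_k,\cF_w)$ vanishes for odd $j\le2N+1$, and that $\theta$ identifies it with $M[j/2]$ for even $j\le 2N$.

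\subsection{}\label{count} For a locally closed union of strata $X\subset\fM_0(w)$, with inclusion $i_X$, put
$$R^j_X=\Hom^j(i_X^*\IC_\lambda,i_X^!\cF_w).$$
A decomposition of $X$ into an open and a closed part gives a long exact sequence of these groups. Combining this with truncation and Lemma \ref{stalk}, we see that $R_X^\bullet$ is built by long exact sequences from $m_\lambda(\nu,r)$ copies of each space
$$H^l(O_\nu(w))\otimes W_\loc(\nu,0)[r']\quad\text{in degree}\quad l+2r+2r',\qquad O_\nu(w)\subset X.$$
By Theorem \ref{bgg}, the weights $\nu$ which contribute in degrees $\le2N+1$ lie in a finite set independent of $k$. So Proposition \ref{aj} applies to all of them at once, and there are no odd terms in this range. We conclude that $R^j_X=0$ for odd $j\le2N+1$, and that
\begin{equation}\label{hilb}
\sum_{r}\dim R_X^{2r}\,q^r\equiv\sum_{O_\nu(w)\subset X}\ \sum_r m_\lambda(\nu,r)\,\mathbb H(W(\nu,r))\pmod{q^{N+1}}.
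\end{equation}

\subsection{}\label{inj} We claim that $\theta$ is bijective in degrees $\le N$. For $X=\fM_0(w)$, BGG reciprocity says that the right side of \eqref{hilb} is congruent to $\mathbb H(P(\lambda,0))$. So we need only prove injectivity.

Apply Proposition \ref{subq} to $P(\lambda,0)/P(\lambda,0)_{>N}$, and lift the image of $p_\lambda$ to a $\g$--highest weight vector. This gives an ungraded homomorphism from $P(\lambda,0)$ to a sum of copies of $W_\loc(w,0)$ which is injective in degrees $\le N$. Let
$$\varphi:P(\lambda,0)\longrightarrow W_\loc(w,0)=H^\bullet(i_0^!\cF_w)=\bigoplus_\mu V(\mu)\otimes H^\bullet(i_0^!\IC_\mu)$$
be one of its components. Then $\varphi(p_\lambda)=v_\lambda\otimes y$ for some $y\in H^\bullet(i_0^!\IC_\lambda)$. Hence, for every $u\in P(\lambda,0)$, the vector $\varphi(u)$ is the image of $y$ under the morphism $\theta(u)$. Thus each component factors through $\theta$, and the claim follows.

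\subsection{} Now take $X=\fM_\Gamma\cap\fM_0(w)$. The odd vanishing for the complement of $X$ shows that restriction to $X$ is surjective in even degrees $\le2N$. By Section \ref{inj}, the map $P(\lambda,0)\to\bigoplus_rR^{2r}_X$ is therefore onto in degrees $\le N$. The $\g$--constituents of its target have highest weights in $\Gamma$, so it factors through $P^\Gamma(\lambda,0)$. By \eqref{hilb} and Lemma \ref{trunc}(i) the dimensions agree. This settles the case $K=\IC_\lambda$.

For the saturated set $\Gamma'=\{\nu\in\Lambda:\nu\le\lambda\}$ we have $P^{\Gamma'}(\lambda,0)=W(\lambda,0)$, and $\Delta_\lambda$ is the extension by zero of the restriction of $\IC_\lambda$ to $\fM_{\Gamma'}$. So the case $K=\Delta_\lambda$ follows by adjunction.

Finally, the morphism $\overline\Delta_\lambda\to\Delta_\lambda$ induces the pullback
$$H^{j+2\ep(\lambda)}\big(O_\lambda(w),i_\lambda^!\cF_w\big)\longrightarrow H^{j+2\ep(\lambda)}\big(\widetilde O_\lambda(w),p^*i_\lambda^!\cF_w\big)=\Hom^j(\overline\Delta_\lambda,\cF_w).$$
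By Corollary \ref{aj}, for $j\le 2N+1$ the target is the stalk of $\cH^{j+2\ep(\lambda)}(i_\lambda^!\cF_w)$, which is $W_\loc(\lambda,0)[j/2]$ as a $\g$--module. The map is an edge map of the hypercohomology spectral sequence on $O_\lambda(w)$. That sequence degenerates in this range by parity, so the map is onto. The target has no vectors of weight $\lambda$ for $0<j\le2N$. Hence in degrees $\le N$ the map factors through $W_\loc(\lambda,0)$, and it is bijective there by dimension. The proof of Proposition \ref{red1} is complete. \qed

\subsection{} We turn to Theorem \ref{ext}. Its last sentence follows from \eqref{van} and the Koszul resolution of $W_\loc(\lambda,0)$. So let $\lambda\le\mu$. We build the stable quiver variety starting from $w_0=\mu$, and take $\Gamma=\{\nu\in\Lambda:\nu\le\mu\}$, so that $\fM_0(\mu)\subset\fM_\Gamma$. Define an exact functor on $\cD(\fM_\Gamma)$ by
$$S(K)=i_0^!K_0,$$
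where $K_0$ is the component of $K$ on $\fM_0(\mu)$. We compute it in two ways.

First, there is a natural $\Fr$--equivariant morphism
$$S(K)\longrightarrow\RHom_E(\Phi(K),S(\cJ)).$$
It is an isomorphism when $K$ is a summand of $\cJ$, and hence for all $K$. By Theorem \ref{action}(ii), the cohomology of $S(\cJ)$ is the $\ba_\Gamma$--module $W_\loc(\mu,\ep(\mu))$. Its generator comes from the point $\fM(\mu,\mu)$ and has $\Fr$--eigenvalue $\xi^{\ep(\mu)}$. As in Section \ref{deduce}, it follows that $\Fr$ acts on $H^{2r}(S(\cJ))$ by $\xi^r$. So we may include $S(\cJ)$ among the modules to which Proposition \ref{red2} is applied. Let $(K,M)$ be $(\Delta_\lambda,W(\lambda,0))$ or $(\overline\Delta_\lambda,W_\loc(\lambda,0))$. Using Lemma \ref{trunc}, we obtain
\begin{equation}\label{first}
H^j(S(K))\cong\bigoplus_{i+2r=j}\Ext^i_\cI\big(\tau_rM,W_\loc(\mu,\ep(\mu))\big),
\end{equation}
with $\Fr$ acting by $\xi^r$ on the summand indexed by $r$.

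Second, the natural map $i_0^!K_0\to R\Gamma_c(\fM_0(\mu),K_0)$ is an isomorphism. For $K=\Delta_\nu$ this holds because of the contracting action of $\bc^\times$, and these objects generate the category. Let $X$ be $O_\lambda(\mu)$ or $\widetilde O_\lambda(\mu)$, according to the choice of $K$. Since $\dim O_\lambda(\mu)=d$, Poincar\'e duality gives in both cases
\begin{equation}\label{second}
S(K)^*\cong R\Gamma(X,\bc)\langle d+\ep(\lambda)\rangle .
\end{equation}

Compare \eqref{first} and \eqref{second}, and put $m=d+\ep(\lambda)-r$. The summand indexed by $(i,r)$ is dual to the $\xi^m$--eigenspace of $\Fr$ on $H^{2m-i}(X)$, and these eigenspaces span the cohomology. Moreover $r-\ep(\mu)=\frac d2-m$. Finally, choose the prime which defines $\Fr$ outside a suitable finite set. Then the weight filtration on $H^\bullet(X)$ is the filtration by the absolute values of the eigenvalues of $\Fr$ \cite{D1}, and the $\xi^m$--eigenspace is isomorphic to $\gr^W_{2m}$. This proves Theorem \ref{ext}. \qed

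\subsection{} We close with three purely algebraic consequences. Keep the notation of Theorem \ref{ext}.

\begin{cor}\leavevmode
\begin{enumerate}
\item $\Ext^i_\cI(W(\lambda,\frac d2-m),W_\loc(\mu,0))$ vanishes unless $i\le m\le d$.
\item The dimension of this space depends only on $i$, $m$, the subdiagram $J$ which supports $\mu-\lambda$, the coefficients of the simple roots in $\mu-\lambda$, and the integers $\mu(h_j)$, $j\in J$.
\item Let $\g=\lie{sl}_{n+1}$ and $\mu=N\omega_1$, and write $N=\sum_ii\lambda(h_i)+(n+1)l$. Then
$$\sum_{i,m}\dim\Ext^i_\cI\big(W_\loc(\lambda,\tfrac d2-m),W_\loc(N\omega_1,0)\big)\,x^iq^m=\prod_{j=l+1}^N(1+xq^j).$$
\end{enumerate}
\end{cor}
\begin{proof}
The weights on $H^j$ of a smooth variety of dimension $d$ are at most $\min(2j,2d)$, which gives (i). The data in (ii) determine $O_\lambda(\mu)$.

In (iii), the variety $O_\lambda(\mu)$ is the conjugacy class of nilpotent $N\times N$ matrices $y$ with $\lambda(h_i)$ Jordan blocks of size $i$ and $l$ blocks of size $n+1$, and $U_i$ is the image of $y^i$ \cite{N1}. By \eqref{cx}, the reductive centralizer $GL_l\times\prod_iGL_{\lambda(h_i)}$ acts on $H_i$ by the standard representation of $GL_{\lambda(h_i)}$. So $\widetilde O_\lambda(\mu)$ has the cohomology of $GL_N/GL_l$, where $GL_l$ acts on $\bc^N$ by $n+1$ copies of its standard representation and a trivial summand. The restriction $H^\bullet(BGL_N)\to H^\bullet(BGL_l)$ multiplies power sums by $n+1$, and is therefore surjective. Hence $H^\bullet(GL_N/GL_l)$ is an exterior algebra on classes of degree $2j-1$ and weight $2j$, for $l<j\le N$. Now apply Theorem \ref{ext}.
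\end{proof}

\end{document}
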